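\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Mild properties at all large scales]{A short proof that mild properties hold at all large scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a translation-invariant property is shared by all measurable subsets of $\mathbb{R}^d$ whose indicator functions are weak-* close to a constant $\delta>0$. I.~D.~Morris showed that every set of upper Banach density $\delta$ then has this property at all sufficiently large scales. His proof passes through invariant measures, Choquet's theorem and a pointwise ergodic theorem. We prove the same theorem by cutting a single cube of nearly maximal density into a fixed number of equal pieces: since no piece is much denser than the whole, no piece is much sparser. The only fact from analysis which we need is the density of step functions in $L^1$, and the argument gives an explicit sufficient condition on the scale.

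Key words and phrases: Euclidean Ramsey theory, upper Banach density, weak-* topology. MSC Primary 05D10, Secondary 28A75.
\end{abstract}

\maketitle

\section{Introduction and main results}

In this note $m$ is Lebesgue measure on $\mathbb{R}^d$, all cubes are closed and axis-parallel, and $Q(x,t)$ is the cube with centre $x$ and side $t$. A measurable set $A\subseteq\mathbb{R}^d$ has \emph{upper Banach density}
\[d^*(A):=\limsup_{t\to\infty}\sup_{x\in\mathbb{R}^d}\frac{m(A\cap Q(x,t))}{t^d}.\]
The model for the results which concern us is the following theorem.

\begin{theorem}[Furstenberg--Katznelson--Weiss]\label{fkw}
If $A\subseteq\mathbb{R}^2$ is measurable and $d^*(A)>0$, then every sufficiently large real number is the distance between two points of $A$.
\end{theorem}

H.~Furstenberg, Y.~Katznelson and B.~Weiss \cite{FKW} obtained this by ergodic theory, with density measured along cubes centred at the origin. Other proofs are due to K.~Falconer and J.~Marstrand \cite{FM}, J.~Bourgain \cite{Bour} and A.~Quas \cite{Quas}; those of Bourgain and Quas give the form stated here. B.~Bukh \cite{Bukh} then found an axiomatic criterion for a configuration to behave in this way, and I.~D.~Morris \cite{Morris} replaced Bukh's axioms by a weaker topological condition, which we now recall.

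A \emph{property} $P$ assigns a value $P(A)\in\{0,1\}$ to each measurable set $A\subseteq\mathbb{R}^d$, and $A$ has $P$ \emph{at all large scales} if there exists $t_0$ such that $P(t^{-1}A)=1$ for every real $t\geq t_0$. Write
\[\mathbb{S}_d:=\{f\in L^\infty(\mathbb{R}^d)\colon 0\leq f\leq 1\text{ almost everywhere}\},\]
give this set the weak-* topology, and let $\mathbf{1}$ be the constant function $1$.

\begin{definition}[Morris]\label{mild}
Let $0<\delta\leq1$. A property $P$ is \emph{$\delta$-mild} if both of the following hold:
\begin{enumerate}
\item the function $\delta\mathbf{1}$ has an open neighbourhood $\mathbb{U}\subseteq\mathbb{S}_d$ such that $P(A)=1$ whenever $\chi_A\in\mathbb{U}$;
\item $P(A+v)=P(A)$ for every measurable set $A$ and every $v\in\mathbb{R}^d$.
\end{enumerate}
\end{definition}

Our purpose is to give a short and elementary proof of the main theorem of \cite{Morris}.

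\begin{theorem}[{Morris, \cite[Theorem 1.5]{Morris}}]\label{main}
Let $A\subseteq\mathbb{R}^d$ be measurable with $d^*(A)=\delta>0$. Then $A$ has every $\delta$-mild property at all large scales.
\end{theorem}

Morris shows by Fourier analysis that, for a planar set, containing two points at distance $1$ is $\delta$-mild for every $\delta$, so Theorem \ref{main} extends Theorem \ref{fkw}. He does the same for a property involving triangles of prescribed area. These applications are separate from the proof of Theorem \ref{main} and we do not revisit them.

The proof in \cite{Morris} constructs a translation-invariant measure on the orbit closure of $\chi_A$ and replaces it by an ergodic one using Choquet's theorem. It then applies the pointwise ergodic theorem of E.~Lindenstrauss \cite{Lin} to find a function in the orbit closure whose dilates converge to a constant. We know of no other proof of Theorem \ref{main} in the literature.

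The earlier argument closest to ours is that of N.~Lyall and \'A.~Magyar (\cite[\S2.2]{LM1}, \cite[\S3.1]{LM2}), who use it to prove Theorem \ref{fkw} and its extensions to simplices and distance graphs. They set two facts against each other: no large cube has density much above $d^*(A)$, and some very large cubes have density close to $d^*(A)$. We rely on the same idea and claim no credit for it; as we recall, squares of nearly maximal density also play a part in \cite{Quas}. Lyall and Magyar average over all positions of a small cube inside a very large one, allow for a boundary error, bound the measure of the exceptional set of positions where the density is too low, and conclude that $A$ is uniformly distributed in mean square. One could reach Theorem \ref{main} from there by a further averaging argument, placing finitely many test cubes outside the exceptional set simultaneously.

The proof below needs none of these averaging steps. Nearly maximal density is attained at \emph{every} side length, so we may take the dense cube to be exactly the cube which carries the test functions. The number $n$ of pieces is then fixed before the tolerance is chosen. As a result no piece is exceptional, and what remains is an inequality between $n$ real numbers.

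\section{Functional formulation and technical results}

Following \cite{Morris} we work with functions, on which translations and dilations act by $(\mathcal{T}_vf)(x):=f(x+v)$ and $(\mathcal{Z}_tf)(x):=f(tx)$. For $f\in\mathbb{S}_d$ let $\langle f\rangle_C:=m(C)^{-1}\int_Cf$ be the mean of $f$ on a cube $C$, and put
\[D_f(s):=\sup_{x\in\mathbb{R}^d}\langle f\rangle_{Q(x,s)},\qquad d^*(f):=\limsup_{s\to\infty}D_f(s),\]
so that $d^*(\chi_A)=d^*(A)$. We shall prove the following.

\begin{theorem}\label{func}
Let $f\in\mathbb{S}_d$ and let $\mathbb{U}\subseteq\mathbb{S}_d$ be an open neighbourhood of $d^*(f)\mathbf{1}$. For every sufficiently large real $t$ there exists $v\in\mathbb{R}^d$ such that $\mathcal{T}_v\mathcal{Z}_tf\in\mathbb{U}$.
\end{theorem}

When $\mathbb{U}$ is translation-invariant the conclusion reads $\mathcal{Z}_tf\in\mathbb{U}$, which is \cite[Theorem 2.1]{Morris}. For Theorem \ref{main}, take $f=\chi_A$ and let $\mathbb{U}$ be as in Definition \ref{mild}. Then $\mathcal{T}_v\mathcal{Z}_tf$ is the indicator function of $t^{-1}A-v$, so if it lies in $\mathbb{U}$ then $P(t^{-1}A)=P(t^{-1}A-v)=1$.

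Theorem \ref{func} reduces to a statement about finitely many cubes.

\begin{proposition}\label{cubes}
Let $f\in\mathbb{S}_d$, $\delta:=d^*(f)$ and $\gamma>0$, and let a cube $Q$ be subdivided into cubes $C_1,\ldots,C_n$ of side $r$. If $t>0$ satisfies
\begin{equation}\label{scale}
D_f(rt)<\delta+\frac{\gamma}{2n},
\end{equation}
then some translate $g$ of $\mathcal{Z}_tf$ satisfies
\begin{equation}\label{close}
\left|\langle g\rangle_{C_j}-\delta\right|<\gamma\qquad\text{for }j=1,\ldots,n.
\end{equation}
\end{proposition}

\begin{proof}[Derivation of Theorem \ref{func}]
Put $\delta:=d^*(f)$. By the definition of the weak-* topology there are $\varphi_1,\ldots,\varphi_k\in L^1(\mathbb{R}^d)$ and $\varepsilon>0$ such that $\mathbb{U}$ contains every $g\in\mathbb{S}_d$ with $|\int\varphi_i(g-\delta)|<2\varepsilon$ for all $i$. Dyadic step functions are dense in $L^1(\mathbb{R}^d)$, so we can find a cube $Q$, subdivided into equal cubes $C_1,\ldots,C_n$, and linear combinations $\psi_i$ of the functions $\chi_{C_j}$ such that $\|\varphi_i-\psi_i\|_1<\varepsilon$. Choose $\gamma>0$ with $\gamma\|\psi_i\|_1\leq\varepsilon$ for all $i$. If $g\in\mathbb{S}_d$ satisfies \eqref{close} then, since $|g-\delta|\leq1$,
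\[\left|\int\varphi_i(g-\delta)\right|\leq\|\varphi_i-\psi_i\|_1+\gamma\|\psi_i\|_1<2\varepsilon,\]
and so $g\in\mathbb{U}$. By the definition of $d^*(f)$, condition \eqref{scale} holds for all sufficiently large $t$, and for these $t$ Proposition \ref{cubes} supplies such a $g$ among the translates of $\mathcal{Z}_tf$.
\end{proof}

\section{Proof of Proposition \ref{cubes}}

A cube of side $T$ can be covered by $\lceil T/s\rceil^d$ cubes of side $s$. Since $f\geq0$, this gives $T^dD_f(T)\leq(T+s)^dD_f(s)$. Dividing by $T^d$ and taking the upper limit as $T\to\infty$, we obtain the standard inequality
\begin{equation}\label{inf}
D_f(s)\geq\delta\qquad\text{for every }s>0.
\end{equation}
(For its analogue in countable amenable groups see \cite[\S2.2]{DHZ}.)

Put $\eta:=\gamma/(2n)$. By a change of variables, the means of the translates of $\mathcal{Z}_tf$ on any one cube of side $s$ have supremum $D_f(st)$. Hence \eqref{inf} provides a translate $g$ of $\mathcal{Z}_tf$ with $\langle g\rangle_Q>\delta-\eta$. The numbers $a_j:=\langle g\rangle_{C_j}-\delta$ then satisfy
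\[a_j\leq D_f(rt)-\delta<\eta,\qquad\sum_{i=1}^na_i=n\left(\langle g\rangle_Q-\delta\right)>-n\eta,\]
where the first bound uses \eqref{scale}. Therefore, for every $j$,
\[\gamma>\eta>a_j=\sum_{i=1}^na_i-\sum_{i\neq j}a_i>-n\eta-(n-1)\eta>-\gamma,\]
which is \eqref{close}.\qed

\medskip

\emph{Remark}. The parameters $r$, $n$ and $\gamma$ chosen in \S2 depend only on $\mathbb{U}$ and $\delta$. Thus in Theorem \ref{main} we have $P(t^{-1}A)=1$ at every scale $t$ which satisfies \eqref{scale} with $f=\chi_A$, and the threshold depends on $A$ only through the rate at which $D_{\chi_A}(s)$ approaches $\delta$. Some dependence on $A$ is unavoidable in general. Dilation preserves upper Banach density, so a threshold depending only on $P$ and $\delta$ would force every set of upper Banach density $\delta$ to have $P$.

\end{document}
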